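# Existence and failure of the Seneta–Heyde scaling for the branching random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(W_n)$ be the additive martingale of a branching random walk in the boundary case. Aïdékon and Shi proved that $n^{1/2}W_n$ converges in probability to a positive limit, under a variance condition and an $X\log^2X$ condition. We ask whether some norming exists without these conditions. It does if the step law of the associated random walk has an exponential moment on the right, for instance if the mean number of children is finite. This is sharp: every step law without such a moment comes from a branching random walk that has no norming, even in distribution. A norming also exists whenever the derivative martingale built on the renewal function has a nonzero limit. Under Spitzer's condition, this last norming is the persistence probability of the walk.

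*MSC:* 60J80, 60F05. *Keywords:* branching random walk, Seneta–Heyde norming, additive martingale, derivative martingale.

## 1. Introduction

A branching random walk on $\mathbb R$ begins with one particle $\varnothing$ at $0$. In each generation every particle is replaced by its children, whose displacements form an independent copy of a fixed point process. The number $N$ of children may be zero or infinite. Particles are labelled by Ulam–Harris words. We write $|x|$ for the generation of $x$, $V(x)$ for its position and $x_i$ for its ancestor in generation $i$. Suppose that
$$\mathbf E\sum_{|x|=1}e^{-V(x)}=1.\tag{1.1}$$
Then $W_n:=\sum_{|x|=n}e^{-V(x)}$ is a martingale, called the additive martingale, and
$$\nu(\cdot):=\mathbf E\sum_{|x|=1}e^{-V(x)}\mathbf 1_{\{V(x)\in\,\cdot\,\}}$$
is a probability measure. Let $(S_n)$ be the random walk with step law $\nu$ and $S_0=0$.

In the *boundary case* [8], the system is supercritical and $\nu$ is centred; then $W_n\to0$. We work under the weaker hypothesis

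**(H)** (1.1) holds, and $\limsup S_n=+\infty$ and $\liminf S_n=-\infty$ almost surely.

Under (H) the extinction probability $q$ is less than 1 (see Section 2). Let $\mathbf P^*$ be $\mathbf P$ conditioned on survival. A *Seneta–Heyde norming* is a deterministic sequence $(a_n)$ such that $W_n/a_n$ converges in $\mathbf P^*$-probability to a limit in $(0,\infty)$.

Biggins and Kyprianou [6] found such a norming away from the boundary case, with no $X\log X$ condition, and left the boundary case open in [8]. Hu and Shi [17] obtained convergence in distribution under power moment assumptions. The main known result involves the limit $D_\infty$ of the derivative martingale $\sum_{|x|=n}V(x)e^{-V(x)}$ and the conditions
$$\sigma^2:=\mathbf E S_1^2<\infty,\tag{1.2}$$
$$\mathbf E[X\log_+^2X]+\mathbf E[\widetilde X\log_+\widetilde X]<\infty,\tag{1.3}$$
where $X:=W_1$ and $\widetilde X:=\sum_{|x|=1}V(x)^+e^{-V(x)}$.

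**Theorem A (Aïdékon and Shi [2]).** *In the boundary case, under (1.2) and (1.3), $n^{1/2}W_n\to(2/\pi\sigma^2)^{1/2}D_\infty$ in probability, and $D_\infty>0$ $\mathbf P^*$-a.s.*

Given (1.2), condition (1.3) is equivalent to $D_\infty\not\equiv0$ (Aïdékon [1], Chen [13]). Boutaud and Maillard [10] gave another proof of Theorem A. He, Liu and Zhang [15] and Boutaud and Maillard [11] extended it to certain walks attracted to stable laws of index different from 1, under analogues of (1.3).

All these results rely on a nondegenerate derivative-type martingale and on a scaling limit for $(S_n)$. The classical theorem for Galton–Watson processes needs only a finite mean. So one would like to know whether the boundary case alone guarantees a norming. We show that it does not, and we determine exactly which step laws do.

As in [6], fix $\kappa\in(q,1)$ and define $c_n>0$ by
$$\mathbf E\,e^{-W_n/c_n}=\kappa .$$
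Let $R$ be the renewal function of the strict descending ladder heights of $(S_n)$, with $R=0$ on $(-\infty,0)$, and put
$$\Delta_n:=\sum_{|x|=n}R(V(x))e^{-V(x)},\qquad \varrho_n:=\mathbf P(S_1\ge0,\dots,S_n\ge0).$$
Under (H), $\Delta_n$ has a finite almost sure limit $\Delta_\infty$ (see Section 6). Consider the two conditions

**(E)** $\mathbf E\sum_{|x|=1}e^{-(1-\gamma)V(x)}=\int e^{\gamma z}\,\nu(\mathrm dz)<\infty$ for some $\gamma>0$;

**(D)** $\mathbf P(\Delta_\infty>0)>0$.

**Theorem 1.1.** *Assume (H), and either (E) or (D). Then $W_n/c_n$ converges in probability to a random variable $Z$, with $0<Z<\infty$ $\mathbf P^*$-a.s.*

*Under (D), $Z$ is a constant multiple of $\Delta_\infty$. Under (E), $Z=\sum_{|x|=1}e^{-V(x)}[Z]_x$, where $[Z]_x$ is the limit for the subtree of $x$.*

Condition (E) holds whenever $\mathbf EN<\infty$. It restricts neither the tail of $X$ nor the left tail of $\nu$. For example, take i.i.d. Gaussian displacements independent of $N$, in the boundary case. Theorem A requires $\mathbf E[N\log_+^2N]<\infty$, whereas Theorem 1.1 covers every law of $N$ with mean in $(1,\infty)$.

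The next result identifies the norming under (D). It involves no moment condition.

**Theorem 1.2.** *Assume (H), and that $(\varrho_n)$ is regularly varying with index in $(-1,0]$. Then*
$$W_n/\varrho_n\to\Delta_\infty\quad\text{in probability.}$$

The assumption holds under Spitzer's condition $n^{-1}\sum_{k\le n}\mathbf P(S_k\ge0)\to\rho\in(0,1)$; see [9, Section 8.9]. It therefore covers all nondegenerate symmetric walks, and all walks attracted without centring to a stable law with positivity parameter in $(0,1)$.

In the boundary case under (1.2), we have $R(u)\sim c_Ru$, $\Delta_\infty=c_RD_\infty$ and $c_R\varrho_n\sim(2/\pi\sigma^2n)^{1/2}$, by [2, Lemma 2.1]. So Theorem 1.2 contains the convergence in Theorem A. If moreover (1.3) fails, it shows that $c_n=o(n^{-1/2})$. In that case the limit given by Theorem 1.1 under (E) is not a multiple of $D_\infty$.

Condition (E) cannot be replaced by any weaker condition on $\nu$.

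**Theorem 1.3.** *Let $\nu$ be a probability measure on $\mathbb R$ with $\int e^{\gamma z}\nu(\mathrm dz)=\infty$ for every $\gamma>0$. There is a branching random walk satisfying (1.1), with step law $\nu$ and with $1\le N<\infty$ a.s., such that for no sequence $(a_n)$ does $W_n/a_n$ converge in distribution to a limit in $(0,\infty)$.*

In particular, norming can fail in the boundary case when $\nu$ has finite moments of all orders. Theorems 1.1 and 1.3 together give the following criterion.

**Corollary 1.4.** *Let $\nu$ be the step law of an oscillating random walk, for example any centred law other than $\delta_0$. Every branching random walk with step law $\nu$ has a Seneta–Heyde norming if and only if $\int e^{\gamma z}\nu(\mathrm dz)<\infty$ for some $\gamma>0$.*

The positive results rest on a ratio theorem, which needs only (H).

**Theorem 1.5.** *Assume (H). Then $c_{n+1}/c_n\to1$. Under $\mathbf P^*$, the sequence $\log(W_n/c_n)$ is tight, and*
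$$\frac{W_{n+1}}{W_n}\to1,\qquad \frac{\max_{|x|=n}e^{-V(x)}}{W_n}\to0\qquad\text{in probability.}$$

Here is the idea of the proofs. Since $W_n$ decays subexponentially, there are generations in which no particle carries a noticeable share of $W_n$. This is the link between overlap and free energy known for directed polymers [12]. The key point is that the Laplace transforms of the $W_n$ satisfy a slow variation estimate *uniformly in $n$*. This carries the property from one such generation to all much later ones, and gives Theorem 1.5.

Under (E), we then compare subsequential limits along first passage lines. This adapts the uniqueness arguments for the smoothing transform in [6, 8, 3], where (E) already appears. Under (D), we use the killed martingale of [7] and, like [10], truncated first moments. We conclude by a comparison of means in the spirit of Bertoin and Doney [4]. For Theorem 1.3, we build two interlaced chains of rare large families, which dominate $W_n$ in turn.

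The paper is organized as follows.

- Section 2 collects facts on $(S_n)$ and two laws of large numbers.
- Section 3 studies the Laplace transform of $W_n$, and Section 4 proves Theorem 1.5.
- Section 5 proves Theorem 1.1 under (E).
- Section 6 proves Theorem 1.1 under (D), and Theorem 1.2.
- Section 7 proves Theorem 1.3, and Section 8 lists open questions.

For a functional $Y$ of the branching random walk, $[Y]_x$ is the same functional of the subtree rooted at $x$, with positions measured from $V(x)$. The first $n$ generations generate the $\sigma$-field $\mathscr F_n$. The letter $C$ denotes finite constants that may change from line to line. Hypothesis (H) is in force in Sections 2–6.

## 2. Preliminaries

### 2.1. The associated random walk

We use the many-to-one formula: for measurable $g\ge0$,
$$\mathbf E\sum_{|x|=n}e^{-V(x)}g(V(x_1),\dots,V(x_n))=\mathbf E\,g(S_1,\dots,S_n).$$
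For $\theta\ne1$ we have $\mathbf E\sum_{|x|=1}e^{-\theta V(x)}=\mathbf Ee^{(1-\theta)S_1}>1$. Otherwise $e^{(1-\theta)S_n}$ would be a supermartingale, hence a.s. bounded, contradicting (H). Taking $\theta=0$ shows that the system is supercritical. Moreover,
$$\inf_{|x|=n}V(x)\to\infty\quad\text{a.s.},\qquad\quad \frac1n\inf_{|x|=n}V(x)\to0\quad\mathbf P^*\text{-a.s.}\tag{2.1}$$
The first statement holds for any supercritical system satisfying (1.1) [5, Theorem 3]. The second is the Hammersley–Kingman–Biggins theorem [18, Theorem 1.3], which gives the limit as $-\inf_{\theta>0}\theta^{-1}\log\mathbf E\sum_{|x|=1}e^{-\theta V(x)}$.

The renewal function is $R(u)=\sum_{j\ge0}r_j(u)$, where
$$r_j(u):=\mathbf P(S_j\ge-u,\ S_j<S_i\text{ for all }0\le i<j).$$
It is nondecreasing, subadditive on $[0,\infty)$ and unbounded, and $R(0)=1$. Hence $R(u+v)/R(u)\to1$ as $u\to\infty$, for each $v$. Since the walk oscillates, we also have [19, 4]
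$$R(u)=\mathbf E\,R(u+S_1),\qquad u\ge0.\tag{2.2}$$

### 2.2. Two laws of large numbers

**Lemma 2.1.** *Let $(\mathscr G_j)$ be a filtration and $\xi\ge0$ an integrable random variable. Let $w_j\ge0$ be $\mathscr G_{j-1}$-measurable and $\xi_j$ be $\mathscr G_j$-measurable. Suppose that on $\{w_j>0\}$ the conditional law of $\xi_j$ given $\mathscr G_{j-1}$ is that of $\xi$. Then, for all $\eta,A,\delta,K>0$,*
$$\mathbf P\Big(\Big|\sum_jw_j(\xi_j-\mathbf E\xi)\Big|>\eta,\ \sum_jw_j\le A,\ \sup_jw_j\le\delta\Big)\le\frac{4A\delta K^2}{\eta^2}+\frac{4A\,\mathbf E[\xi\mathbf 1_{\{\xi>K\}}]}{\eta}.$$

*Proof.* Replace $w_j$ by $w_j\mathbf 1_{\{w_j\le\delta,\ w_1+\dots+w_j\le A\}}$, and split $\xi_j$ at level $K$. The centred bounded parts form a martingale with second moment at most $A\delta K^2$. The centred remainders have a sum of $L^1$ norm at most $2A\,\mathbf E[\xi\mathbf 1_{\{\xi>K\}}]$. ∎

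**Lemma 2.2.** *Let $Y_i\ge0$ be countably many independent random variables. Put $\Gamma:=\sum_i\mathbf E(1-e^{-Y_i})$ and $v:=\sum_i\mathbf E(Y_i^2\wedge1)$.*

(i) *We have $\mathbf Ee^{-\sum Y_i}\le e^{-\Gamma}$. If $\Gamma\ge A\ge2$, then $\mathbf P(\sum Y_i>A/2)\ge1/2$.*

(ii) *If $\Gamma<\infty$ and $0<\eta<1$, then $\mathbf P(\sup Y_i>\eta)\le v/\eta^2$ and $\mathbf P(|\sum Y_i-\Gamma|>\eta)\le5v/\eta^2$.*

*Proof.* Part (i) follows from $1-s\le e^{-s}$ and Markov's inequality. The first bound in (ii) is a union bound.

For the second, we may assume $v\le\eta/2$. Let $Y_i':=Y_i\mathbf 1_{\{Y_i\le1\}}$. Since $|1-e^{-y}-y\mathbf 1_{\{y\le1\}}|\le y^2\wedge1$, the mean of $\sum Y_i'$ is within $v$ of $\Gamma$. Its variance is at most $v$, and $\mathbf P(\exists i:Y_i\ne Y_i')\le v$. Apply Chebyshev's inequality. ∎

## 3. The Laplace transform of $W_n$

Let $u_n(t):=\mathbf E(1-e^{-tW_n})$. This function is increasing and concave in $t$, so $u_n(t)/t$ is nonincreasing. By Jensen's inequality $u_{n+1}\le u_n$, and therefore $c_{n+1}\le c_n$.

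**Lemma 3.1.** *The sequence $W_n/c_n$ is tight under $\mathbf P$, and $\log(W_n/c_n)$ is tight under $\mathbf P^*$.*

*Proof.* Let $Y$ be a subsequential limit in law of $W_n/c_n$, with values in $[0,\infty]$. Put $\psi(\lambda):=\mathbf Ee^{-\lambda Y}$ for $\lambda>0$. We have
$$1-u_n(t)\le1-u_{n+1}(t)=\mathbf E\prod_{|x|=1}\big(1-u_n(te^{-V(x)})\big).$$
Keeping only the first $K$ children and passing to the limit gives
$$\psi(\lambda)\le\mathbf E\prod_{i\le N\wedge K}\psi(\lambda e^{-V(i)}).$$
Let $\lambda\to0$ or $\lambda\to\infty$, and then $K\to\infty$. Each of the numbers $s=\mathbf P(Y<\infty)$ and $s=\mathbf P(Y=0)$ either equals 1 or satisfies $s\le\mathbf E[s^N]$. So both lie in $[0,q]\cup\{1\}$.

As $\mathbf P(Y=0)\le\psi(1)=\kappa\le\mathbf P(Y<\infty)$, we get $\mathbf P(Y<\infty)=1$ and $\mathbf P(Y=0)\le q$. Extinction already accounts for a mass $q$ at $0$, and the lemma follows. ∎

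We write $\omega(A):=2\sup_n\mathbf P(W_n/c_n>A/2)$, which tends to $0$ as $A\to\infty$. For $a\ge0$, define the first passage line
$$\mathscr L_a:=\{x:\ V(x)\ge a,\ V(x_i)<a\text{ for all }i<|x|\}.$$

**Lemma 3.2.** *For every $\varepsilon>0$ there are $\delta>0$ and $n_0$ such that, whenever $n\ge n_0$ and $u_n(t)\le\delta$,*
$$e\,u_n(t/e)\le(1+\varepsilon)u_n(t),\qquad \mathbf E[(tW_n)^2\wedge1]\le\varepsilon\,u_n(t).$$

*Proof.* By the many-to-one formula, $\mathbf E\sum_{x\in\mathscr L_1}e^{-V(x)}=\mathbf P(\sup_n S_n\ge1)=1$. Given $\varepsilon'\in(0,1)$, choose a finite set $F$ of labels such that $\mathscr C:=\mathscr L_1\cap F$ satisfies $\mathbf E\sum_{x\in\mathscr C}e^{-V(x)}\ge1-\varepsilon'$. Let $n_0:=\max_{x\in F}|x|$.

For $n\ge n_0$ we have $W_n\ge\sum_{x\in\mathscr C}e^{-V(x)}[W_{n-|x|}]_x$. The branching property and the inequality $u_{n-|x|}\ge u_n$ give
$$u_n(t)\ge\mathbf E\Big[1-\prod_{x\in\mathscr C}(1-s_x)\Big],\qquad s_x:=u_n(te^{-V(x)}).$$
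Since $V(x)\ge1$ on $\mathscr C$, we have $e^{1-V(x)}u_n(t/e)\le s_x\le\delta$. Also $1-\prod(1-s_x)\ge(1-\delta)^{\#F}\sum s_x$. Hence
$$u_n(t)\ge(1-\delta)^{\#F}(1-\varepsilon')\,e\,u_n(t/e).$$
Taking $\varepsilon'$ and then $\delta$ small proves the first inequality.

Next, $e\,u_n(t/e)-u_n(t)=\mathbf Eg(tW_n)$ with $g(y):=e(1-e^{-y/e})-(1-e^{-y})$. The function $g$ is increasing, and $g(y)\sim\frac12(1-e^{-1})y^2$ at $0$. Thus $y^2\wedge1\le Cg(y)$, and the second inequality follows from the first, applied with a smaller $\varepsilon$. ∎

## 4. Proof of Theorem 1.5

Tightness is Lemma 3.1. Let $M_n:=\max_{|x|=n}e^{-V(x)}$, with $M_n=M_n/W_n=0$ if generation $n$ is empty.

*Step 1: $M_k/W_k\to0$ in probability along a subsequence.* By (2.1), $W_n\ge M_n=e^{-o(n)}$ $\mathbf P^*$-a.s. With Lemma 3.1 this gives $c_n\ge e^{-o(n)}$. As $(c_n)$ is nonincreasing, $c_{k+1}/c_k\to1$ along some infinite set $I$. By concavity,
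$$0\le u_k(1/c_k)-u_{k+1}(1/c_k)\le(1-\kappa)(1-c_{k+1}/c_k)\to0\quad\text{along }I.$$

Let $\chi(s):=\mathbf Ee^{-s(W_1-1)}$. Then $\chi(0)=1$ and $\chi'(0)=0$. Since $\nu$ charges $(-\infty,0)$, we have $\mathbf P(W_1>1)>0$. So $\chi$ is strictly convex, and strictly increasing on $[0,\infty)$. Now
$$\mathbf E[e^{-tW_{k+1}}\mid\mathscr F_k]=e^{-tW_k}\prod_{|x|=k}\chi(te^{-V(x)})\ge e^{-tW_k}\chi(tM_k).$$
Therefore $\mathbf E[e^{-W_k/c_k}(\chi(M_k/c_k)-1)]\to0$ along $I$. By Lemma 3.1, $M_k/c_k$ and $M_k/W_k$ tend to $0$ in probability along $I$.

*Step 2: $M_n/c_n\to0$ in probability.* Fix $\varepsilon>0$, and let $\delta,n_0$ be as in Lemma 3.2. Let $k\in I$ and $n\ge k+n_0$. Given $\mathscr F_k$, the variables
$$Y_x:=e^{-V(x)}[W_{n-k}]_x/c_n,\qquad |x|=k,$$
are independent. Their sum is $W_n/c_n$, and $\sup_x Y_x\ge M_n/c_n$.

Apply Lemma 2.2 conditionally on $\mathscr F_k$, with $\Gamma=\sum_{|x|=k}u_{n-k}(e^{-V(x)}/c_n)$. Part (i) gives $\mathbf P(\Gamma\ge A)\le\omega(A)$ for $A\ge2$. By concavity, $u_{n-k}(e^{-V(x)}/c_n)\ge(e^{-V(x)}/M_k)\,u_{n-k}(M_k/c_n)$. Summing over $x$,
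$$u_{n-k}(M_k/c_n)\le\Gamma\,M_k/W_k .$$
So on $\{\Gamma<A,\ M_k/W_k\le\delta/A\}$, Lemma 3.2 applies to every $Y_x$, and $v\le\varepsilon A$. Part (ii) gives, for $0<\eta<1$,
$$\limsup_{n\to\infty}\mathbf P(M_n/c_n>\eta)\le\omega(A)+\mathbf P(M_k/W_k>\delta/A)+\varepsilon A/\eta^2 .$$
Let $k\to\infty$ in $I$, then $\varepsilon\to0$, then $A\to\infty$.

*Step 3: the ratios.* Let $B_n$ be any $\mathscr F_n$-measurable subset of generation $n$. Lemma 2.1, Lemma 3.1 and Step 2 show that
$$\frac1{c_n}\sum_{x\in B_n}e^{-V(x)}([W_1]_x-1)\to0\quad\text{in probability.}\tag{4.1}$$
In particular $(W_{n+1}-W_n)/c_n\to0$ in probability, so $\mathbf Ee^{-W_{n+1}/c_n}\to\kappa$.

Suppose that along a subsequence $c_{n+1}/c_n\to\lambda$ and $W_{n+1}/c_{n+1}\to Y$ in law. Then $\mathbf Ee^{-\lambda Y}=\kappa=\mathbf Ee^{-Y}$, so $\lambda=1$. Hence $c_{n+1}/c_n\to1$. The remaining claims follow from the tightness of $\log(W_n/c_n)$ under $\mathbf P^*$. ∎

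## 5. Proof of Theorem 1.1 under (E)

We may take $\gamma<1$ in (E). Put $\ell_n(z):=e^zu_n(e^{-z}/c_n)$. This function is nondecreasing and at most $e^z$, and $\ell_n(0)=1-\kappa$.

By Lemma 3.1, $u_n(e^{-z}/c_n)\to0$ as $z\to\infty$, uniformly in $n$. So Lemma 3.2 shows that, for each $\varepsilon>0$, we have $\ell_n(z+1)\le(1+\varepsilon)\ell_n(z)$ for all large $n$ and $z$. In particular, for large $n$,
$$\ell_n(z)\le Ce^{\gamma z},\qquad z\ge0.\tag{5.1}$$

Let $J$ be a subsequence along which $W_n/c_n$ converges in law. Along $J$, $\ell_n$ converges pointwise to a positive nondecreasing function $L$, and $L(z+1)/L(z)\to1$ as $z\to\infty$. Hence
$$L(b+z)\le Ce^{\gamma z/2}L(b),\qquad b,z\ge0.\tag{5.2}$$
For integers $a\ge0$, put
$$\Gamma(a):=\sum_{x\in\mathscr L_a}e^{-V(x)}L(V(x)),\qquad W(a):=\sum_{x\in\mathscr L_a}e^{-V(x)}.$$
Let $\mathscr G_a$ be generated by the positions of the particles with no strict ancestor in $\mathscr L_a$. These $\sigma$-fields increase with $a$.

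*Step 1: convergence in probability along $J$.* Fix $a\ge1$. Let $T_a$ be the first generation in which no particle has an ancestral line lying entirely below $a$. It is $\mathscr G_a$-measurable, it is finite by (2.1), and $|x|\le T_a$ for $x\in\mathscr L_a$. On $\{T_a\le n\}$,
$$W_n/c_n=\sum_{x\in\mathscr L_a}Y_x,\qquad Y_x:=e^{-V(x)}[W_{n-|x|}]_x/c_n,$$
and the $Y_x$ are independent given $\mathscr G_a$.

By Theorem 1.5, along $J$,
$$\mathbf E[1-e^{-Y_x}\mid\mathscr G_a]=u_{n-|x|}(e^{-V(x)}/c_n)\to e^{-V(x)}L(V(x)).$$
For large $n$ we have $c_{n-|x|}\le e\,c_n$ for all $x\in\mathscr L_a$. By (5.1), the left side is then at most $Ce^{-(1-\gamma)V(x)}$, with $C$ independent of $a$. This bound is a.s. summable over $\mathscr L_a$, by (E) and because $T_a<\infty$. So $\sum_x\mathbf E[1-e^{-Y_x}\mid\mathscr G_a]\to\Gamma(a)$ a.s. along $J$.

Given $\varepsilon$, take $a$ so large that $Ce^{-(1-\gamma)a}\le\delta$, with $\delta$ as in Lemma 3.2. Lemmas 2.2 and 3.2, applied conditionally on $\mathscr G_a$, give
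$$\limsup_{n\in J}\mathbf P\big(|W_n/c_n-\Gamma(a)|>2\eta\big)\le\omega(A)+5\varepsilon A/\eta^2 .$$
The left side thus tends to $0$ as $a\to\infty$. Consequently $W_n/c_n$ is Cauchy in probability along $J$. Its limit $Z$ is also the limit in probability of $\Gamma(a)$. By Lemma 3.1, $0<Z<\infty$ $\mathbf P^*$-a.s.

Lemma 2.2(i) also yields $\mathbf E[e^{-Z}\mid\mathscr G_a]\le e^{-\Gamma(a)}$. The left side is a positive martingale with a positive limit, so
$$\sup_a\Gamma(a)<\infty\quad\text{a.s.}\tag{5.3}$$

*Step 2: overshoots are negligible.* Let $H$ be the first strict ascending ladder height of $(S_n)$. By duality [14, Chapter XII],
$$\mathbf P(H>z)=\int U(\mathrm dy)\,\mathbf P(S_1>z+y),$$
where $U$ is the renewal measure of the absolute values of the weak descending ladder heights. As $U$ is bounded on unit intervals, (E) gives $\mathbf P(H>z)\le Ce^{-\gamma z}$.

The walk first reaches a level $r\in(0,1]$ by a ladder step starting in $[0,1)$, and the expected number of such steps is finite. So the overshoot $O_r$ at level $r$ satisfies
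$$\sup_{0<r\le1}\mathbf P(O_r>z)\le Ce^{-\gamma z}.\tag{5.4}$$

Let $\Lambda(a,K)$ be the part of $\Gamma(a)$ coming from particles with $V(x)>a+K$. If $x\in\mathscr L_a$ and $b=\lfloor\max_{i<|x|}V(x_i)\rfloor$, then $x\in\mathscr L_{b+1}\setminus\mathscr L_b$. Hence $\Lambda(a,K)\le\sum_{b=0}^{a-1}\Lambda_b$, where
$$\Lambda_b:=\sum_{x\in\mathscr L_{b+1}\setminus\mathscr L_b}e^{-V(x)}L(V(x))\mathbf 1_{\{V(x)>a+K\}}.$$
Each particle in this sum descends from some $y\in\mathscr L_b$ with $b\le V(y)<b+1$. The many-to-one formula, (5.2) and (5.4) give
$$\mathbf E[\Lambda_b\mid\mathscr G_b]\le CW(b)L(b)\sup_{0<r\le1}\mathbf E\big[e^{\gamma O_r/2}\mathbf 1_{\{O_r>a+K-b-1\}}\big]\le C\,\Gamma(b)\,e^{-\gamma(a-b+K)/2}.$$
Summing over $b$, we obtain, uniformly in $a$,
$$\mathbf P(\Lambda(a,K)>\eta)\le\mathbf P\big(\sup_b\Gamma(b)>A\big)+CAe^{-\gamma K/2}/\eta .$$
On the other hand,
$$0\le\Gamma(a)-L(a)W(a)\le\Big(1-\frac{L(a)}{L(a+K)}\Big)\Gamma(a)+\Lambda(a,K).$$
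Let $a\to\infty$, then $K\to\infty$, then $A\to\infty$, and use (5.3). We conclude that $L(a)W(a)\to Z$ in probability.

*Step 3: conclusion.* Let $J'$ be another subsequence along which $W_n/c_n$ converges in law, with corresponding limits $L'$ and $Z'$. By Step 2, the deterministic sequence $L(a)/L'(a)$ converges to $Z/Z'$ in $\mathbf P^*$-probability. So $Z$ is a constant multiple of $Z'$. The constant is 1, because $\mathbf Ee^{-Z}=\mathbf Ee^{-Z'}=\kappa$. Thus the whole sequence $W_n/c_n$ converges in probability to $Z$.

Finally, $W_{n+1}/c_n\to Z$ as well, and Fatou's lemma gives $Z\ge Z'':=\sum_{|x|=1}e^{-V(x)}[Z]_x$. By (5.1) and (E) we may pass to the limit in
$$\mathbf Ee^{-W_{n+1}/c_n}=\mathbf E\prod_{|x|=1}\big(1-e^{-V(x)}\ell_n(V(x))\big).$$
This gives $\mathbf Ee^{-Z}=\mathbf Ee^{-Z''}$, so $Z=Z''$ a.s. ∎

## 6. Truncated processes: Theorem 1.1 under (D), and Theorem 1.2

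### 6.1. Decomposition at the minimum

Let $W_n^+$ and $\Delta_n^+$ be the sums $W_n$ and $\Delta_n$ restricted to particles whose ancestral line stays in $[0,\infty)$. Then $\mathbf EW_n^+=\varrho_n$. By (2.2), $(\Delta_n^+)$ is a nonnegative martingale of mean 1. Call its limit $\beta$.

Let $\mathscr D$ be the set of particles $y$ with $V(y)<V(y_i)$ for all $i<|y|$, including the root. It is a.s. finite, by (2.1) and because each $W_n$ is finite.

Cut each ancestral line at the first time it attains its minimum. Using (2.1) and $R(u+v)\sim R(u)$, we find that $\Delta_n$ converges a.s., and that
$$W_n=\sum_{y\in\mathscr D,\ |y|\le n}e^{-V(y)}[W^+_{n-|y|}]_y,\qquad \Delta_\infty=\sum_{y\in\mathscr D}e^{-V(y)}[\beta]_y .\tag{6.1}$$
In particular, (D) is equivalent to $\mathbf E\beta>0$.

We shall also cut at the minimum after time $k$. Let $\mathscr D_k$ be the set of $y$ with $|y|\ge k$, whose ancestral line stays in $[0,\infty)$, and such that $V(y)<V(y_i)$ for $k\le i<|y|$. For a nonnegative functional $Y$, put
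$$\Sigma_k(Y):=\sum_{y\in\mathscr D_k}e^{-V(y)}[Y]_y .$$
By the definition of $R$, we have $\mathbf E[\Sigma_k(1)\mid\mathscr F_k]=\Delta_k^+$. Hence $\mathbf E\Sigma_k(Y)=\mathbf EY$. For $n\ge k$,
$$W_n^+=\sum_{y\in\mathscr D_k,\ |y|\le n}e^{-V(y)}[W^+_{n-|y|}]_y .\tag{6.2}$$
Decompose $\Delta_n^+$ in the same way. The monotonicity of $R$ and Fatou's lemma give $\beta\ge\Sigma_k(\beta)$. Both sides have the same finite mean, so
$$\beta=\Sigma_k(\beta)\quad\text{a.s.}\tag{6.3}$$

The *cell* of $y$ consists of those descendants $x$ of $y$ for which every $z$ with $y\le z<x$ satisfies $V(z)\ge V(y)$, together with their positions relative to $y$. Both $\beta$ and $W_n^+$ are functions of the cell of the root.

**Lemma 6.1.** *As $k\to\infty$, $\Sigma_k(Y)-\mathbf E[Y]\,\Sigma_k(1)\to0$ in probability. The convergence is uniform over any uniformly integrable family of nonnegative functions $Y$ of the cell of the root.*

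*Proof.* List all labels as $y^1,y^2,\dots$, with ancestors before descendants. Start from $\mathscr F_k$, and at step $j$ reveal the cell of $y^j$ if $y^j\in\mathscr D_k$.

An element of $\mathscr D_k$ beyond generation $k$ is a terminal vertex of the cell of its last strict ancestor in $\mathscr D_k$. So the weight $w_j:=e^{-V(y^j)}\mathbf 1_{\{y^j\in\mathscr D_k\}}$ is known before step $j$. If $w_j>0$, no earlier cell contains a strict descendant of $y^j$.

Thus Lemma 2.1 applies with $\xi_j=[Y]_{y^j}$. We have $\mathbf E\sum_j w_j=1$, and $\sup_j w_j\le\sup_{n\ge k}M_n\to0$ by (2.1). ∎

**Lemma 6.2.** *Under (D), $\mathbf E\beta=1$, and both $\Sigma_k(1)$ and $\Delta_k^+$ converge to $\beta$ in $L^1$.*

*Proof.* By (6.3) and Lemma 6.1, $\Sigma_k(1)\to\beta/\mathbf E\beta$ in probability. All these nonnegative variables have mean 1, so the convergence holds in $L^1$. Conditioning on $\mathscr F_k$ gives $\Delta_k^+\to\beta/\mathbf E\beta$ in $L^1$. Since $\Delta_k^+\to\beta$ a.s., we get $\mathbf E\beta=1$. ∎

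### 6.2. Proof of Theorem 1.1 under (D)

Let $U_n:=W_n^+/c_n$, a tight sequence. By (2.1), a.s. no particle is killed in late generations. So (4.1) and Theorem 1.5 give, for each fixed $j$,
$$W^+_{n-j}/c_n-U_n\to0\quad\text{in probability.}\tag{6.4}$$

Fix $K$ and $k$, and set $W_m^+:=0$ for $m<0$. By (6.2), for $n\ge k$,
$$\mathbf E\big[(\Sigma_k(U_n\wedge K)-U_n)^+\big]\le\sum_{j\ge k}\mathbf E\Big[\sum_{y\in\mathscr D_k,\,|y|=j}e^{-V(y)}\Big]\ \mathbf E\big[(U_n\wedge K-W^+_{n-j}/c_n)^+\big].$$
The first factors sum to 1. The second factors are at most $K$, and tend to $0$ by (6.4). So the right side tends to $0$ as $n\to\infty$.

By Lemmas 6.1 and 6.2, $\Sigma_k(U_n\wedge K)-\mathbf E[U_n\wedge K]\beta\to0$ in probability as $k\to\infty$, uniformly in $n$. Therefore
$$\big(\mathbf E[U_n\wedge K]\,\beta-U_n\big)^+\to0\quad\text{in probability.}$$

Take a subsequence along which $(U_n,\beta)$ converges in law to $(U,\beta')$. Then $U\ge\mathbf E[U\wedge K]\beta'$ a.s., for every $K$. Since $U<\infty$ and $\mathbf P(\beta'>0)>0$, the mean $\mu:=\mathbf EU$ is finite, and $U\ge\mu\beta'$. The two sides have equal means, so $U=\mu\beta'$. Hence $U_n\to\mu\beta$ in probability along the subsequence.

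By (6.1) and (6.4), $W_n/c_n\to\mu\Delta_\infty$ along the same subsequence. The equation $\mathbf Ee^{-\mu\Delta_\infty}=\kappa$ determines $\mu$, and $\mu>0$. So along the whole sequence,
$$W_n^+/c_n\to\mu\beta,\qquad W_n/c_n\to\mu\Delta_\infty\qquad\text{in probability.}\tag{6.5}$$
Positivity of the limit on survival follows from Lemma 3.1. ∎

### 6.3. Proof of Theorem 1.2

Let $\varrho_n(u):=\mathbf P(u+S_i\ge0\text{ for all }i\le n)$. Cutting at the first minimum gives $\varrho_n(u)=\sum_{j\le n}r_j(u)\varrho_{n-j}$. By monotonicity and Karamata's theorem,
$$m\varrho_m(u)\le\sum_{l<m}\varrho_l(u)\le R(u)\sum_{l<m}\varrho_l\le CR(u)\,m\varrho_m .$$

Fix $\eta\in(0,1)$ and let $m:=\lceil\eta n\rceil$. By regular variation, $\varrho_m/\varrho_n$ is bounded. So there is $\varepsilon>0$, independent of $n$, such that $R(u)\varrho_n\le\varepsilon$ implies $\varrho_m(u)\le1/2$. The Markov property at time $n$ gives, for large $n$,
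$$\mathbf P\big(\min_{i\le n}S_i\ge0,\ R(S_n)\varrho_n\le\varepsilon\big)\le2(\varrho_n-\varrho_{n+m})\le3\eta\varrho_n .$$
Split $W_n^+$ according to whether $R(V(x))\varrho_n>\varepsilon$. By the many-to-one formula,
$$W_n^+/\varrho_n\le\varepsilon^{-1}\Delta_n^++Q_n,\qquad Q_n\ge0,\qquad\limsup_n\mathbf EQ_n\le3\eta .\tag{6.6}$$

If (D) fails, then $\beta=0$, and (6.6) shows that $W_n^+/\varrho_n\to0$ in probability. By (6.1) and $\varrho_{n-j}\sim\varrho_n$, we get $W_n/\varrho_n\to0=\Delta_\infty$.

If (D) holds, Lemma 6.2 and (6.6) show that $W_n^+/\varrho_n$ is uniformly integrable. It has mean 1, and it equals $(c_n/\varrho_n)U_n$. Since $U_n\to\mu\beta$ and $\mathbf E\beta=1$, this forces $\mu c_n/\varrho_n\to1$. Now (6.5) gives $W_n/\varrho_n\to\Delta_\infty$. ∎

## 7. Proof of Theorem 1.3

By assumption, there is an infinite set $\mathscr R$ of positive integers along which $p_r:=\nu([r,r+1))$ is positive and $\log(1/p_r)=o(r)$.

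### 7.1. The construction

Choose $K_0$ and a measure $\mu_0\le\nu$, supported in $[-K_0,K_0]$, with $\int e^z\mu_0(\mathrm dz)=1$. We shall choose numbers
$$K_0<K_1<r_1<r_1+1<K_2<r_2<\cdots,\qquad r_j\in\mathscr R,$$
and probabilities $\pi_i>0$ with $\pi_1=1$, $\pi_2=1/2$ and $\pi_i\le2^{-i}$ for $i\ge3$. For $j\ge1$, put
$$\mu_j:=\nu|_{[-K_j,K_j]}+\nu|_{[r_j,r_j+1)}.$$
Every $\mu_j$ has compact support, and has mass less than 1 because $\nu$ has unbounded support.

Each particle $x$ carries independent *switches* $\zeta_i(x)$, $i\ge1$, which are Bernoulli variables with parameters $\pi_i$. Given the switches, it has the following independent groups of children.

- One *base child*, whose displacement has law $e^z\mu_0(\mathrm dz)$.
- For each $j\ge1$ with $\zeta_j(x)=1$, a *far family of stage $j$*. This is a Poisson process of intensity $\pi_j^{-1}e^z\,\nu|_{[r_j,r_j+1)}(\mathrm dz)$.
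- For each $j\ge1$ with $\zeta_{j+2}(x)=1$, a *near family of stage $j$*. This is a Poisson process of intensity $\pi_{j+2}^{-1}e^z\,(\nu|_{[-K_j,K_j]}-\mu_{j-1})(\mathrm dz)$.

Only finitely many switches are on, so $1\le N<\infty$ a.s. The mean measure of the displacements is $e^z\nu(\mathrm dz)$. So (1.1) holds, and the step law is $\nu$.

Let $\mathbb T_j$ be the subtree generated by base children and families of stages at most $j$. Let $W_n^{[j]}$ be the part of $W_n$ coming from $\mathbb T_j$, and put
$$G_j^{(i)}:=\pi_i^{-1}\sum_{x\in\mathbb T_j}e^{-V(x)}\zeta_i(x).$$
Then $\mathbf EW_n^{[j]}=\mu_j(\mathbb R)^n$ and $\mathbf EG_j^{(i)}=(1-\mu_j(\mathbb R))^{-1}$. These variables are a.s. positive, because the base children form an infinite line. For positive random variables, write
$$d(Y,Y'):=\mathbf E\big[1\wedge|\log(Y/Y')|\big].$$

The next lemma shows that stage $j$ can copy $G_{j-1}^{(j)}$ into switch $j+2$, and into $W_n$ at a suitable time, while hardly disturbing switch $j+1$.

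**Lemma 7.1.** *Suppose that $K_i$, $r_i$ and times $n_i$ have been chosen for $i<j$, and $\pi_i$ for $i\le j+1$. For every $\varepsilon>0$, one can choose $K_j$, $r_j$, $\pi_{j+2}$, an arbitrarily large time $n_j$ and constants $b,b'>0$ so that:*

(a) $d(G_j^{(j+1)},G_{j-1}^{(j+1)})\le\varepsilon$;

(b) $d(G_j^{(j+2)}/b,\ G_{j-1}^{(j)})\le\varepsilon$;

(c) $d(W_{n_j}^{[j]}/b',\ G_{j-1}^{(j)})\le\varepsilon$;

(d) $d(W_{n_i}^{[j]},W_{n_i}^{[j-1]})\le\varepsilon$ *for all $i<j$.*

### 7.2. Proof of Lemma 7.1

Write $\mathbb T:=\mathbb T_{j-1}$, $G:=G_{j-1}^{(j)}$, $m:=\mu_{j-1}(\mathbb R)$ and $m_K:=\nu([-K,K])$. For large $K$ we have $m<m_K<1$, and
$$G^*:=\pi_j^{-1}\sum_{x\in\mathbb T}e^{-V(x)}m_K^{-|x|}\zeta_j(x)$$
is integrable. It converges to $G$ in $L^1$ as $K\to\infty$. Fix a large $K_j=K$ such that $d(G^*,G)\le\varepsilon/2$.

We now let $r_j=r\to\infty$ in $\mathscr R$, with
$$\pi:=\pi_{j+2}:=e^{-r/2},\qquad n:=n_j:=\big\lceil(r\log(1/p_r))^{1/2}\big\rceil,\qquad \widetilde m:=\mu_j(\mathbb R)=m_K+p_r .$$
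Thus $\log(1/p_r)=o(n)$, $n=o(r)$ and $\widetilde m\downarrow m_K$. The constants below do not depend on $r$.

*Step 1: entry points.* Call a particle an *entry point* if it belongs to a stage $j$ family of a particle of $\mathbb T$. Each particle of $\mathbb T_j\setminus\mathbb T$ descends from exactly one entry point. The subtrees of $\mathbb T_j$ rooted at the entry points are independent copies of $\mathbb T_j$.

Condition on $\mathbb T$, with its positions and switches. The sum of $e^{-V(y)}$ over far entry points then has mean $p_rG$. The sum over near entry points has mean at most $B:=G_{j-1}^{(j+2)}$.

Choose $\theta\in(0,1)$ with $\int e^{(1-\theta)z}\mu_{j-1}(\mathrm dz)<1$. By subadditivity of $t\mapsto t^\theta$,
$$\mathbf EB^\theta\le\pi^{1-\theta}\,\mathbf E\sum_{x\in\mathbb T}e^{-\theta V(x)}\le Ce^{-(1-\theta)r/2}.$$
Since $p_r\widetilde m^n=e^{-o(r)}$, it follows that
$$B/(p_r\widetilde m^n)\to0\quad\text{in probability.}\tag{7.1}$$
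The differences $G_j^{(j+1)}-G_{j-1}^{(j+1)}$ and $W_{n_i}^{[j]}-W_{n_i}^{[j-1]}$ are nonnegative, with conditional means at most $(p_rG+B)/(1-\widetilde m)$. This tends to $0$ in probability, so (a) and (d) hold for large $r$.

*Step 2: a moment bound.* Fix $s\in(1,2]$ such that $\lambda:=e^{(s-1)K}(1+m_K)/2<1$. For large $r$, both $\widetilde m$ and $\int e^{-(s-1)z}\mu_j(\mathrm dz)$ are at most $\lambda$.

Consider the contributions to $W_1^{[j]}$. Apart from the near family of stage $j$, they have bounded second moments. That family is present with probability $\pi$, and its weight then has second moment at most $C\pi^{-2}$. So $\mathbf E(W_1^{[j]})^s\le C\pi^{1-s}$.

For independent $\xi_i\ge0$, subadditivity and concavity of $t\mapsto t^{s-1}$ give
$$\mathbf E\Big(\sum_i\xi_i\Big)^s\le\Big(\sum_i\mathbf E\xi_i\Big)^s+\sum_i\mathbf E\xi_i^s .\tag{7.2}$$
Applying this conditionally on the first generation yields
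$$\mathbf E(W_l^{[j]})^s\le\widetilde m^{s(l-1)}\,\mathbf E(W_1^{[j]})^s+\lambda\,\mathbf E(W_{l-1}^{[j]})^s .$$
Hence $\mathbf E(W_l^{[j]})^s\le C(l+1)\lambda^l\pi^{1-s}$.

Now apply (7.2) to the switches of generation $l$, conditionally on the positions. The contribution of generation $l$ to $G_j^{(j+2)}$ has $s$-th moment at most $\mathbf E(W_l^{[j]})^s+\pi^{1-s}\lambda^l$. By Minkowski's inequality, we conclude that
$$\mathbf EY^s\le Ce^{(s-1)r/2}\quad\text{and}\quad\mathbf EY\ge\widetilde m^n\qquad\text{for }Y\in\{G_j^{(j+2)},W_0^{[j]},\dots,W_n^{[j]}\}.\tag{7.3}$$

*Step 3: concentration within a far family.* Take $Y$ as in (7.3). Let $\Xi:=\sum_ie^{-z_i}Y_i$, where the $z_i$ are the displacements in a far family of stage $j$ that is present, and the $Y_i$ are independent copies of $Y$. Then $\mathbf E\Xi=\pi_j^{-1}p_r\mathbf EY$.

The terms of $\Xi$ form a Poisson process, whose intensity $\Pi$ satisfies
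$$h^s:=\int y^s\,\Pi(\mathrm dy)\le\pi_j^{-1}p_re^{-(s-1)r}\,\mathbf EY^s .$$
The sum of the terms at most $h$ has variance at most $h^2$. The sum of the other terms has mean at most $h$. Hence $\mathbf E|\Xi-\mathbf E\Xi|\le3h$. By (7.3), uniformly in $Y$,
$$\mathbf E\Big|\frac{\Xi}{\mathbf E\Xi}-1\Big|\le\exp\Big(-\frac{s-1}{2s}\,r+o(r)\Big)\to0.\tag{7.4}$$

*Step 4: proof of (b) and (c).* Split $G_j^{(j+2)}$ into the contributions of $\mathbb T$, of the subtrees of near entry points, and of the subtrees of far entry points.

The first contribution is $B$, and the second has conditional mean at most $B/(1-\widetilde m)$. By (7.1), both are $o(p_r)$ in probability. The third is $\sum_{x\in\mathbb T}e^{-V(x)}\zeta_j(x)\Xi_x$, where the $\Xi_x$ are copies of $\Xi$ for $Y=G_j^{(j+2)}$, independent of $\mathbb T$ and its switches. By (7.4),
$$(1-\widetilde m)\,G_j^{(j+2)}/p_r\to G\quad\text{in probability.}$$
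This proves (b).

Split $W_n^{[j]}$ in the same way. The contribution of $\mathbb T$ has mean $m^n$. This is $o(p_r\widetilde m^n)$, because $m<m_K$ and $\log(1/p_r)=o(n)$. The near contribution has conditional mean at most $B$, so it is $o(p_r\widetilde m^n)$ in probability by (7.1).

The far contribution has conditional mean
$$p_r\widetilde m^{\,n-1}\,\pi_j^{-1}\sum_{x\in\mathbb T,\ |x|<n}e^{-V(x)}\widetilde m^{-|x|}\zeta_j(x)\ \sim\ p_r\widetilde m^{\,n-1}G^*.$$
By (7.4), its ratio to this conditional mean tends to 1 in probability. So $W_n^{[j]}/(p_r\widetilde m^{\,n-1})\to G^*$ in probability, and (c) follows from the choice of $K$. ∎

### 7.3. End of the proof

The tree $\mathbb T_0$ is a single infinite line, and the laws of $G_0^{(1)}$ and $G_0^{(2)}$ depend only on $\mu_0$. We have $G_0^{(1)}\ge1$. In contrast, $G_0^{(2)}$ takes arbitrarily small values with positive probability, because the first $k$ switches $\zeta_2$ along the line may all be off. So the law of $\log G_0^{(2)}$ is not a translate of the law of $\log G_0^{(1)}$.

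Let $\mathscr W$ be the Wasserstein distance between laws on $\mathbb R$ for the metric $1\wedge|z-z'|$. It is translation invariant and metrizes weak convergence. The function
$$t\mapsto\mathscr W\big(t+\log G_0^{(1)},\ \log G_0^{(2)}\big)$$
is continuous and positive, and it tends to 1 as $|t|\to\infty$. Its infimum $\varepsilon_0$ is therefore positive.

Apply Lemma 7.1 successively for $j=1,2,\dots$, with tolerances $\varepsilon_j:=2^{-j}\varepsilon_0/3$ and with $n_j\to\infty$. Put $Y_j:=G_{j-1}^{(j)}$. Then $Y_1=G_0^{(1)}$, and $d(Y_2,G_0^{(2)})\le\varepsilon_1$ by (a).

By (b) at stage $j$ and (a) at stage $j+1$, the variable $Y_{j+2}$ is within $d$-distance $\varepsilon_j+\varepsilon_{j+1}$ of a constant multiple of $Y_j$. Also, $W_{n_j}^{[i]}\uparrow W_{n_j}$ as $i\to\infty$. Using (c) and (d), we obtain constants $b_j>0$ such that
$$d(W_{n_j}/b_j,\ G_0^{(1)})\le\varepsilon_0/3\quad(j\text{ odd}),\qquad d(W_{n_j}/b_j,\ G_0^{(2)})\le\varepsilon_0/3\quad(j\text{ even}).$$
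For any positive sequence $(a_n)$, it follows that
$$\mathscr W\big(\log(W_{n_j}/a_{n_j}),\ \log(W_{n_{j+1}}/a_{n_{j+1}})\big)\ge\varepsilon_0/3\qquad\text{for all }j.$$
Hence $\log(W_n/a_n)$ cannot converge in distribution on $\mathbb R$. ∎

## 8. Some questions

When (E) holds and (D) fails, Theorem 1.1 gives the norming only implicitly.

**Question 8.1.** In the boundary case under (1.2) and (E), what are the asymptotics of $c_n$ in terms of the tail of $X$?

Corollary 1.4 classifies step laws, but not individual offspring laws.

**Question 8.2.** Is there an explicit necessary and sufficient condition on the offspring point process for a Seneta–Heyde norming to exist?

Under the hypotheses of Theorem A, the convergence is not almost sure [2], and Hu [16] determined the upper limits of $W_n$.

**Question 8.3.** Can $W_n/c_n$ converge almost surely in the boundary case when (1.3) fails?
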